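\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Al}{\mathbb A}
\newcommand{\Bl}{\mathbb B}
\newcommand{\PP}{\mathfrak P}
\newcommand{\GP}{\widetilde{\mathfrak P}}
\newcommand{\GG}{\mathfrak G}
\newcommand{\Sel}{\mathcal S}
\newcommand{\bx}{\mathbf x}
\newcommand{\bt}{\mathbf t}
\newcommand{\opt}[1]{\langle #1\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Dem}{Dem}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Pad}{Pad}
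\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\des}{des}

\title[Subword formulas for double Grothendieck and double grove polynomials]
{Subword formulas for double Grothendieck and double grove polynomials: expansions, products, and translates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05, 05E14}

\begin{document}

\begin{abstract}
We give manifestly positive subword formulas for (i) the expansion of an arbitrary double Schubert polynomial in the double forest basis and (ii) the structure constants of that basis. These answer two questions of Bergeron, Gagnon, Nadeau, Spink, and Tewari. Both formulas are proved in equivariant $K$-theoretic form, with double Grothendieck polynomials and a new basis of double grove polynomials. Lee's double Schur and Grothendieck rules are specializations of the first. The same method gives a nonrecursive positive formula for the Schubert expansion of every translated cluster chart closure, as asked for by Spink and Tewari.
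\end{abstract}

\maketitle

\section{Introduction}

The Schubert classes of the complete flag variety $\mathrm{Fl}_n$ are represented by Schubert polynomials in cohomology and by Grothendieck polynomials in $K$-theory. Their double versions also record the action of the diagonal torus $T$. The \emph{quasisymmetric flag variety} $\mathrm{QFl}_n\subseteq\mathrm{Fl}_n$ of Bergeron, Gagnon, Nadeau, Spink, and Tewari \cite{BGNSTb} is a union of toric varieties indexed by binary forests. It carries a parallel theory, built on forest polynomials \cite{NT}, grove polynomials \cite{NST}, and double forest polynomials \cite{BGNSTa}. To our knowledge, the last entry of the following table has not been defined before.
\[
\begin{array}{c|cccc}
 & H^\bullet & K^\bullet & H_T^\bullet & K_T^\bullet\\ \hline
\mathrm{Fl}_n & \text{Schubert} & \text{Grothendieck} & \text{double Schubert} & \text{double Grothendieck}\\
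\mathrm{QFl}_n & \text{forest} & \text{grove} & \text{double forest} & \text{\emph{double grove}}
\end{array}
\]

In each of the first three columns, the upper family expands positively in the lower one, and the lower one has positive structure constants \cite{NT,NST,BGNSTa}. In the equivariant column this means \emph{Graham-positivity} \cite{Graham}: the coefficients are polynomials in the roots $t_{i+1}-t_i$ with nonnegative integer coefficients. It was proved in \cite{BGNSTa} by a straightening algorithm, and \cite[Question~1.2]{BGNSTa} asks for explicit rules for (1) the expansion of double Schubert polynomials, (2) the special case of double Schur polynomials, (3) the product of double fundamental quasisymmetric polynomials, and (4) multiplication in degree one.

Lee \cite{Lee} answered (2) by a weighted sum over deletions in reduced words, and also interpreted the nonequivariant Grothendieck-to-grove coefficients. He observed that for a general permutation the individual terms of his lattice path model have negative coefficients, which cancel only in the sum. Bai, Li, and Wang \cite{BLW} answered (4) for all double forest polynomials. Nonequivariant product rules for forest polynomials are due to Nadeau and Tewari \cite{NT} and to Samuel \cite{Samuel}. In a related direction, Spink and Tewari \cite{ST} found a positive recursion for the equivariant Schubert expansions of a larger class of toric subvarieties of $\mathrm{Fl}_n$, the $S_n$-translates of cluster chart closures. They ask for nonrecursive formulas.

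\subsection{Main results}

Our first main result defines double grove polynomials, proves that they form a basis, and expands every double Grothendieck polynomial in this basis by a positive subword formula (Theorem~\ref{thm:A}). It answers (1) and specializes to both of Lee's coefficient formulas. The second is a Littlewood--Richardson rule for arbitrary double grove polynomials (Theorem~\ref{thm:B}), which answers (3). The third is a positive subword formula for all the translates considered by Spink and Tewari, again with a $K$-theoretic parameter (Theorem~\ref{thm:C}).

Our treatment is algebraic. We justify the name ``double grove'' by specialization, duality, and positivity, and we do not identify these polynomials with classes in $K_T^\bullet(\mathrm{QFl}_n)$.

\subsection{Description of the main results}\label{sec:desc}

Write $\bx=(x_1,x_2,\ldots)$ and $\bt=(t_1,t_2,\ldots)$, and put
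\[
 a\ominus b=\frac{a-b}{1+\beta b},\qquad \tau_j=1+\beta t_j,\qquad
 \alpha_{ij}=t_j\ominus t_i,\qquad
 \Lambda=\ZZ[\beta,\bt][\tau_1^{-1},\tau_2^{-1},\ldots].
\]
Let $\Lambda_+=\ZZ_{\ge0}[\beta,\alpha_{12},\alpha_{23},\ldots]$. Since $\tau_j/\tau_i=1+\beta\alpha_{ij}$, both $\alpha_{ij}$ and $\tau_j/\tau_i$ lie in $\Lambda_+$ when $i\le j$. Membership in $\Lambda_+$ is Graham-positivity at $\beta=0$, and is positivity of the kind studied in \cite{AGM} at $\beta=-1$. We write $[B]f$ for the coefficient of a basis element $B$ in $f$.

Fix $n,k\ge1$, and order the alphabet $\Al=[n]\times[k]$ lexicographically. The letter $b=(j,c)$ has \emph{value} $\val(b)=j$ and \emph{color} $c$, and we set $t_b=t_j$ and $\tau_b=\tau_j$. A letter is compared with a half-integer through its value. For $k=1$ we identify $\Al$ with $[n]$.

Let $F$ be an indexed forest (Section~\ref{sec:forests}). An internal node $v$ has children $v_L,v_R$, and its canonical label $\ell_F(v)$ is the rightmost leaf below $v_L$. A \emph{labeling} $P$ of $F$ assigns $j-\frac12$ to the leaf $j$ and a letter of $\Al$ to each internal node, so that
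\[
 P(v_L)<P(v)<P(v_R)\qquad\text{for every internal node }v.
\]
These are the local binary search labelings of \cite{NT}. We attach to $P$ a word with \emph{required} letters and weighted \emph{optional} letters. The \emph{block} of an internal node $v$ with $i=\ell_F(v)$ consists of
\begin{enumerate}
\item the required letter $P(v)$;
\item in decreasing order, the letters $b$ with $P(v_L)<b<P(v)$ and $\val(b)<i$, each optional with weight $t_i\ominus t_b$;
\item in increasing order, the letters $b$ with $P(v)<b<P(v_R)$ and $\val(b)>i$, each optional with weight $t_b\ominus t_i$.
\end{enumerate}
If $v$ is the root of a tree with rightmost leaf $r$, its block is preceded by a \emph{prefix}. This lists in decreasing order the letters $b>P(v)$ with $\val(b)<r$, each optional with weight $t_r\ominus t_b$. The \emph{word of $P$} concatenates these pieces in preorder: trees from left to right, and within a tree the root, the left subtree, and the right subtree. Finally, with $j=\val(P(v))$, set
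\begin{equation}\label{eq:mu}
 \mu_v=\begin{cases}\tau_{\max(i,j)}/\tau_i,&v\text{ is a right child},\\
 \tau_i/\tau_{\min(i,j)},&\text{otherwise}.\end{cases}
\end{equation}
A \emph{selection} is a subword $\pi$, regarded as a set of positions, that contains every required letter. Let $\Sel(F)$ be the set of pairs $(P,\pi)$ with $\pi$ a selection in the word of $P$. Let $\wt(P,\pi)$ be the product of all the $\mu_v$ and of the weights of the optional letters in $\pi$. Every factor lies in $\Lambda_+$.

\medskip\noindent\textbf{Double Grothendieck to double grove.}
Write $G_w$ for the double Grothendieck polynomial, $\GP_F$ for the double grove polynomial of Definition~\ref{def:grove}, and $\Dem$ for the Demazure product.

\begin{thm}\label{thm:A}
The polynomials $\GP_F$ form a $\Lambda$-basis of $\Lambda[\bx]$. With $k=1$, for every $w\in S_{n+1}$ and every indexed forest $F$,
\[
 [\GP_F]G_w=\sum_{\substack{(P,\pi)\in\Sel(F)\\ \Dem(\pi)=w}}\beta^{|\pi|-\ell(w)}\wt(P,\pi)\in\Lambda_+.
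\]
\end{thm}

At $\beta=0$ we obtain the double Schubert polynomial $\mathfrak S_w$ and the double forest polynomial $\PP_F$. All $\mu_v$ become $1$, and only reduced words survive.

\begin{cor}\label{cor:A}
The coefficient $[\PP_F]\mathfrak S_w$ is the sum, over the pairs $(P,\pi)\in\Sel(F)$ with $\pi\in\Red(w)$, of the product of the positive roots attached to the optional letters of $\pi$.
\end{cor}

\medskip\noindent\textbf{Products.}
A \emph{Hecke--Sylvester word} of $F$ is a word whose set of letters is the set of canonical labels of $F$, and in which all occurrences of the label of a node precede all occurrences of the labels of its internal children. Those without repeated letters are the \emph{Sylvester words} of $F$.

\begin{thm}\label{thm:B}
Let $F_1,F_2$ have canonical labels in $[n]$, and take $k=2$. For every indexed forest $F$,
\[
 [\GP_F]\bigl(\GP_{F_1}\GP_{F_2}\bigr)=\sum_{(P,\pi)}\beta^{|\pi|-|F_1|-|F_2|}\wt(P,\pi)\in\Lambda_+,
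\]
where the sum is over the $(P,\pi)\in\Sel(F)$ such that, for $c=1,2$, the values of the letters of color $c$ in $\pi$ form a Hecke--Sylvester word of $F_c$.
\end{thm}

At $\beta=0$ this is a rule for double forest polynomials. For double fundamental polynomials it becomes a sum over shuffles (Corollary~\ref{cor:shuffle}).

\medskip\noindent\textbf{Translates.}
A \emph{noncrossing alternating forest} on $[n+1]$ is a set $N$ of arcs $(i,j)$, $i<j$, no two of which satisfy $i<i'\le j<j'$. Let $\hat\partial_N$ be the product over these arcs of the operators
\[
 \hat\partial_{ij}f=\frac{f-(i\,j)f}{x_i\ominus x_j},
\]
with shorter arcs applied first. Here the transposition acts on $\bx$. Put $\bt_\sigma=(t_{\sigma(1)},t_{\sigma(2)},\ldots)$. By \cite[Theorem~B]{ST}, the value of $(\hat\partial_NG_w)(\bt_\sigma;\bt)$ at $\beta=0$ is the coefficient of the Schubert cycle $X^w$ in the equivariant class of $\sigma\cdot Y(N)$, where $Y(N)$ is the closure of the cluster chart of $N$. In Section~\ref{sec:translates} we attach to each labeling of $N$ an explicit word with weights in $\Lambda_+$, which gives a set $\Sel(N,\sigma)$ of weighted selections as above.

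\begin{thm}\label{thm:C}
For every noncrossing alternating forest $N$ on $[n+1]$ and all $\sigma,w\in S_{n+1}$,
\[
 (\hat\partial_NG_w)(\bt_\sigma;\bt)=\sum_{\substack{(P,\pi)\in\Sel(N,\sigma)\\ \Dem(\pi)=w}}\beta^{|\pi|-\ell(w)}\wt(P,\pi)\in\Lambda_+.
\]
\end{thm}

For $N=\varnothing$ this is the AJS--Billey formula \cite{AJS,Billey} in its $K$-theoretic form \cite{Willems}. By \cite[Theorem~C]{ST}, it also covers all $T$-invariant curves, the Coxeter Richardson varieties treated there, and, after summation, generic torus-orbit closures.

\subsection{Organization}

Section~\ref{sec:prelim} recalls forests, the vine model, and Grothendieck polynomials. Section~\ref{sec:model} defines double grove polynomials and proves a general expansion theorem. Section~\ref{sec:coeff} derives Theorems~\ref{thm:A} and~\ref{thm:B} from it and compares them with earlier rules. Section~\ref{sec:translates} proves Theorem~\ref{thm:C}. All three theorems rest on one telescoping identity, Lemma~\ref{lem:exchange}.

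\section{Preliminaries}\label{sec:prelim}

\subsection{Indexed forests}\label{sec:forests}

An \emph{indexed forest} $F$ is a sequence of plane binary trees, almost all of which consist of a single leaf. Its leaves are numbered $1,2,\ldots$ from left to right, and $|F|$ is its number of internal nodes. The \emph{flag} $\rho_F(v)$ is the leftmost leaf below $v$. The \emph{code} of $F$, whose $j$-th entry counts the internal nodes with flag $j$, determines $F$. We sometimes index polynomials by codes.

Let $L(F)$ be the set of canonical labels. If the leaves below $v$ are $l,\ldots,r$, then the subtree at $v$ carries the labels $l,\ldots,r-1$. Those in its left subtree are smaller than $\ell_F(v)$, and those in its right subtree are larger. This has two consequences.
\begin{enumerate}
\item[(F1)] If $J\subseteq L(F)$ is a nonempty interval, then one of the nodes labeled by $J$ is an ancestor of all the others.
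\item[(F2)] An integer strictly between the labels of a node and of an internal child labels a descendant of that child.
\end{enumerate}
A Sylvester word determines its forest: the trees correspond to the maximal intervals of letters, and the root of each subtree is the earliest letter of its interval.

\subsection{Words and local functions}

We use the generating function formalism of Fomin and Kirillov \cite{FK}, but without braid relations. Let $\mathcal U$ be the $\Lambda$-algebra generated by $u_b$, $b\in\Al$, subject only to $u_b^2=\beta u_b$. Scalars are extended to further commuting variables when needed. For a word $a$, let $u_a$ be the corresponding product. With $h_b(z)=1+zu_b$, we have
\begin{equation}\label{eq:h}
\begin{gathered}
 h_b(y\ominus s)^{-1}=h_b(s\ominus y),\qquad
 h_b(z\ominus s)u_b=u_bh_b(z\ominus s)=\frac{1+\beta z}{1+\beta s}\,u_b,\\
 h_b(z\ominus s)-h_b(y\ominus s)=\frac{z-y}{1+\beta s}\,u_b.
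\end{gathered}
\end{equation}

A function $\chi$ from words in $\Al$ to $\Lambda$ is \emph{local} if, for all words $a,a'$ and letters $b,b'$,
\begin{enumerate}
\item[(L1)] $\chi(a\,b\,b\,a')=\beta\,\chi(a\,b\,a')$;
\item[(L2)] $\chi(a\,b\,b'a')=\chi(a\,b'b\,a')$ whenever some integer strictly between $\val(b)$ and $\val(b')$ is not the value of a letter of $a'$.
\end{enumerate}
The move in (L2) is the modified Sylvester relation of \cite[Section~3]{BGNSTa}. Let $\mathcal I\subseteq\mathcal U$ be the span of the differences $u_{abb'a'}-u_{ab'ba'}$ occurring in (L2). It is a left ideal, and we write $\equiv$ for congruence modulo $\mathcal I$. A local function is the same as a linear functional on $\mathcal U/\mathcal I$. Repeated use of (L2) gives
\begin{equation}\label{eq:commute}
 XYZ\equiv YXZ
\end{equation}
whenever, for some integer $i$, the letters of $X$ have values less than $i$, those of $Y$ have values greater than $i$, and $Z$ has no letter of value $i$.

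\subsection{The vine product}

Arrows indicate whether a product is taken in decreasing or increasing order. For a letter or half-integer $p$ and an integer $j\ge1$, put
\[
 D_p(z)=\prod^{\searrow}_{b>p}h_b(z\ominus t_b),\qquad
 D^+_p(z)=\prod^{\searrow}_{b\ge p}h_b(z\ominus t_b),\qquad
 C_j=\prod^{\nearrow}_{\val(b)>j}h_b(t_b\ominus t_j).
\]
The \emph{vine product} is
\[
 V=W_1(x_1)\cdots W_n(x_n),\qquad W_j(z)=D_{j-1/2}(z)\,C_j.
\]
Note that $W_j(t_j)=1$ by \eqref{eq:h}, and that $W_j(z)=1$ for $j>n$. For $k=1$ and $\beta=0$, the factors of $V$ list the letters of the vine word of \cite{BGNSTa} with their weights. The vine model \cite[Section~5]{BGNSTa} says that $\PP_F$ is the total weight of the subwords of the vine word that spell a Sylvester word of $F$.

Products are handled by coloring the alphabet, as in the shuffle rule of \cite{NT}.

\begin{lem}\label{lem:color}
Let $\chi_1,\ldots,\chi_k$ be local functions on words in $[n]$. For a word $a$ in $\Al$, let $a^{(c)}$ list the values of its letters of color $c$. Then $\chi(a)=\prod_c\chi_c(a^{(c)})$ is local, and $\chi(V)=\prod_c\chi_c(V)$, where $V$ on the right is the vine product for one color.
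\end{lem}

\begin{proof}
Doubling a letter changes just one $a^{(c)}$, so (L1) holds. A move as in (L2) either changes no $a^{(c)}$ or is a move of the same kind on one of them. Finally, the factors of $V$ of any one color form the one-color vine product. A choice of terms from the factors of $V$ is therefore a $k$-tuple of independent choices in the one-color product, and the weights multiply.
\end{proof}

\subsection{Double Grothendieck polynomials}

Take $k=1$, and let $\mathcal H_n$ be the quotient of $\mathcal U$ by the braid and commutation relations of $S_{n+1}$. It has a basis $(u_w)_{w\in S_{n+1}}$, and $u_a=\beta^{|a|-\ell(w)}u_w$ for $w=\Dem(a)$. The ideal $\mathcal I$ maps to zero in $\mathcal H_n$. Hence $\chi_w(a)=[u_w]u_a$ is a local function.

By \cite{FK}, the \emph{double Grothendieck polynomials} are the coefficients of
\[
 \GG_n(\bx;\bt)=\sum_{w\in S_{n+1}}G_w(\bx;\bt)u_w=A_1\cdots A_n,\qquad
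 A_q=\prod^{\searrow}_{q\le j\le n}h_j(x_q\ominus t_{j-q+1}).
\]
Their divided difference recursions in $\bx$ and in $\bt$ read, for $1\le j\le n$,
\begin{align}
 \GG_n(s_j\bx;\bt)&=\GG_n(\bx;\bt)\,h_j(x_{j+1}\ominus x_j),\label{eq:right}\\
 \GG_n(\bx;\bt)&=h_j(t_{j+1}\ominus t_j)\,\GG_n(\bx;s_j\bt).\label{eq:left}
\end{align}
The polynomials $G_w(\bx;\mathbf 0)$, $w\in S_\infty$, form a basis of $\ZZ[\beta][\bx]$. The first assertion below is proved for $\beta=0$ in \cite[Section~6]{BGNSTa}.

\begin{lem}\label{lem:groth}
In $\mathcal H_n$ we have $\GG_n(\bx;\bt)=V$. Thus $G_w=\chi_w(V)$ and $\GG_n(\bt;\bt)=1$. Moreover, the $G_w$, $w\in S_\infty$, span $\Lambda[\bx]$.
\end{lem}

\begin{proof}
The element $\GG_n$ involves only the first $n$ entries of $\bt$. Applying \eqref{eq:left} for $j=1,\ldots,n$ gives
\begin{equation}\label{eq:shift}
 \GG_n(\bx;t_1,\ldots,t_n)=h_1(t_2\ominus t_1)\cdots h_n(t_{n+1}\ominus t_1)\,\GG_n(\bx;t_2,\ldots,t_{n+1}).
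\end{equation}
Now $A_2\cdots A_n$ is $\GG_{n-1}(x_2,\ldots,x_n;t_1,\ldots,t_{n-1})$ with every letter raised by one. By \eqref{eq:shift} for $n-1$ and induction on $n$, it equals $C_1W_2(x_2)\cdots W_n(x_n)$. Since $A_1C_1=W_1(x_1)$, the first assertion follows.

Setting $t_{n+1}=0$ in \eqref{eq:shift} and iterating gives $\GG_n(\bx;\mathbf 0)\in\mathcal H_n\,\GG_n(\bx;\bt)$. Hence each $G_w(\bx;\mathbf 0)$ is a $\Lambda$-combination of double Grothendieck polynomials.
\end{proof}

\section{A subword model for double grove polynomials}\label{sec:model}

\subsection{Double grove polynomials}

For a word $a$ in positive integers, set $\chi_F(a)=\beta^{|a|-|F|}$ if $a$ is a Hecke--Sylvester word of $F$, and $\chi_F(a)=0$ otherwise.

\begin{lem}\label{lem:local}
The function $\chi_F$ is local.
\end{lem}

\begin{proof}
Condition (L1) is clear. Suppose that $a\,b\,b'a'$ is a Hecke--Sylvester word and that exchanging $b$ and $b'$ destroys this property. Then $b$ labels the parent of the node labeled $b'$. By (F2), every integer strictly between them labels a descendant of that node, and so occurs in $a'$. Thus the exchange is not a move in (L2).
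\end{proof}

\begin{defn}\label{def:grove}
The \emph{double grove polynomial} of $F$ is $\GP_F(\bx;\bt)=\chi_F(V)$, where $k=1$ and $n$ is any integer with $L(F)\subseteq[n]$.
\end{defn}

The choice of $n$ is immaterial, since letters outside $L(F)$ never contribute. At $\beta=0$ the definition is the vine model, so $\GP_F$ becomes $\PP_F$.

At $\bt=\mathbf 0$ the factors $C_j$ disappear. Let $\kappa(v)$ be the set of those $q$ for which $\ell_F(v)$ is taken from $W_q(x_q)$. The conditions defining a Hecke--Sylvester word become $\max\kappa(v)\le\min\kappa(v_L)$ and $\max\kappa(v)<\min\kappa(v_R)$ for internal children. We also have $\max\kappa(v)\le\ell_F(v)$ for all $v$. By following left edges, this is equivalent to $\max\kappa(v)\le\rho_F(v)$ for all $v$. These are the set-valued labelings of \cite{NST}, so $\GP_F(\bx;\mathbf 0)$ is the grove polynomial.

The main result of this section holds for any number of colors.

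\begin{thm}\label{thm:master}
The polynomials $\GP_F$ are linearly independent over $\Lambda$. For every local function $\chi$ on words in $\Al$,
\[
 \chi(V)=\sum_F\Bigl(\sum_{(P,\pi)\in\Sel(F)}\wt(P,\pi)\,\chi(\pi)\Bigr)\GP_F,
\]
and only finitely many forests contribute.
\end{thm}

We prove it by constructing functionals $\phi_F$ dual to the $\GP_F$ and evaluating them on $V$.

\subsection{An exchange identity}

Let $\Bl$ be a set of consecutive letters of $\Al$. Fix an integer $i\ge1$ and put $y=t_i$. With all products restricted to $b\in\Bl$, set
\[
 B(z)=\prod^{\searrow}_{b}h_b(z\ominus t_b),\qquad
 E=\prod^{\searrow}_{\val(b)<i}h_b(y\ominus t_b),\qquad
 U=\prod^{\nearrow}_{\val(b)>i}h_b(t_b\ominus y).
\]
For $m\in\Bl$, let $B_m(z)$ and $U_m$ be the subproducts of $B(z)$ and $U$ over $b>m$, and let $E_m$ be the subproduct of $E$ over $b<m$.

\begin{lem}\label{lem:exchange}
If $Y\in\mathcal U$ has no letter of value $i$, then
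\[
 \bigl(B(z)U-E\bigr)Y\equiv(z-y)\sum_{m\in\Bl}\frac{1}{\tau_{\min(i,\val(m))}}\,B_m(z)\,u_mE_mU_m\,Y.
\]
\end{lem}

\begin{proof}
The letters of value $i$ contribute $1$ to $B(y)$, so $B(y)=U^{-1}E$. By \eqref{eq:commute}, $B(y)UY\equiv EY$. The left side is therefore congruent to $(B(z)-B(y))UY$. Let $B'_m$ be the subproduct of $B(y)$ over $b<m$. Telescoping and using \eqref{eq:h}, we get
\[
 B(z)-B(y)=(z-y)\sum_{m\in\Bl}\frac1{\tau_m}B_m(z)\,u_mB'_m.
\]
If $\val(m)\le i$, then $B'_m=E_m$ and $U=U_m$, which gives the stated term.

If $\val(m)>i$, write $U=U'h_m(t_m\ominus y)U_m$. Then $B'_m=(U')^{-1}E$ and $E=E_m$. By \eqref{eq:commute} and \eqref{eq:h},
\[
 u_mB'_mUY=u_m(U')^{-1}E\,U'h_m(t_m\ominus y)\,U_mY
 \equiv u_mh_m(t_m\ominus y)E\,U_mY=\frac{\tau_m}{\tau_i}\,u_mE_mU_mY.
\]
This again gives the stated term.
\end{proof}

\subsection{Extractors}

For a vertex $v$ of $F$ with leaves $l,\ldots,r$, we define an operator $\psi_v^z$. It replaces $x_l,\ldots,x_r$ by one new variable $z$, and is linear over $\Lambda$ and the other variables. For the leaf $j$, it substitutes $z$ for $x_j$. For an internal node with $i=\ell_F(v)$, put $g(z',z'')=\psi_{v_L}^{z'}\psi_{v_R}^{z''}f$ and set
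\begin{equation}\label{eq:psi}
 \psi_v^zf=\varepsilon_v\,\frac{g(z,t_i)-g(t_i,z)}{z-t_i},\qquad
 \varepsilon_v=\begin{cases}1+\beta z,&v\text{ is a right child},\\ \tau_i,&\text{otherwise}.\end{cases}
\end{equation}
The \emph{extractor} $\phi_F:\Lambda[\bx]\to\Lambda$ applies $\psi_v^z$ at the root $v$ of each tree, trivial or not, and then sets $z=t_r$, where $r$ is the rightmost leaf of that tree. This definition combines the equivariant extractors of \cite[Section~10]{BGNSTa} with the distinction between left and right children in \cite[Section~4]{NST}.

\begin{prop}\label{prop:extract}
For every indexed forest $F$, we have $\phi_F(V)\equiv\sum_{(P,\pi)\in\Sel(F)}\wt(P,\pi)\,u_\pi$.
\end{prop}

\begin{proof}
Let $v$ be a vertex with leaves $l,\ldots,r$, and let $P$ be a labeling of the subtree at $v$. Put $X_P=1$ if $v$ is a leaf. Otherwise let $P_L,P_R$ be the restrictions of $P$ to the two subtrees, and put
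\[
 X_P=\mu_v\,u_mE_mU_m\,X_{P_L}X_{P_R},
\]
where $m=P(v)$, $i=\ell_F(v)$, and $\Bl=\{b:P(v_L)<b<P(v_R)\}$. Expanding $u_mE_mU_m$ lists the selections in the block of $v$ with their weights. By induction, $P(v)$ has value in $[l-\frac12,r-\frac12]$, and the letters of $X_P$ have values in $[l,r-1]$.

Let $D^v$ stand for $D^+$ if $v$ is a right child and for $D$ otherwise. We claim that, whenever all letters of $Z$ have values greater than $r$,
\begin{equation}\label{eq:claim}
 \psi_v^z\bigl(W_l(x_l)\cdots W_r(x_r)\bigr)Z\equiv\sum_PD^v_{P(v)}(z)\,X_P\,C_rZ.
\end{equation}
For a leaf this is the definition of $W_r$.

Let $v$ be internal, and put $y=t_i$, $p=P_L(v_L)$, and $q=P_R(v_R)$. Apply the claim to $v_R$. The result has only letters of value greater than $i$, so it can serve as $Z$ in the claim for $v_L$. Since $\mathcal I$ is a left ideal, the function $g$ in \eqref{eq:psi} satisfies
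\[
 g(z',z'')Z\equiv\sum_{P_L,P_R}D_p(z')\,X_{P_L}\,C_iD_q^+(z'')\,X_{P_R}C_rZ
 \equiv\sum_{P_L,P_R}D_p(z')\,C_iD_q^+(z'')\,Y.
\]
Here $Y=X_{P_L}X_{P_R}C_rZ$ has no letter of value $i$, and the second step uses \eqref{eq:commute}. Since $p$ has value less than $i$ and $q$ has value greater than $i$, the definitions give
\[
 D_p(z)=D_q^+(z)B(z),\qquad C_iD_q^+(y)=U,\qquad D_p(y)=C_i^{-1}E.
\]
The summand of $g(z,y)Z$ is thus $D_q^+(z)B(z)UY$. The summand of $g(y,z)Z$ is
\[
 C_i^{-1}E\,C_iD_q^+(z)\,Y\equiv D_q^+(z)EY.
\]
Apply Lemma~\ref{lem:exchange} to the difference, and note that $D_q^+(z)B_m(z)=D_m(z)$. The monic factor $z-y$ can be cancelled in $(\mathcal U/\mathcal I)[z]$. Hence the left side of \eqref{eq:claim} is congruent to
\[
 \sum_{P_L,P_R}\ \sum_{p<m<q}\frac{\varepsilon_v}{\tau_{\min(i,\val(m))}}\,D_m(z)\,u_mE_mU_m\,Y.
\]
The triples $(P_L,P_R,m)$ are exactly the labelings $P$. If $v$ is not a right child, the scalar is $\mu_v$. If $v$ is a right child, then \eqref{eq:h} gives $(1+\beta z)D_m(z)u_m=\tau_mD_m^+(z)u_m$, and $\tau_m/\tau_{\min(i,\val(m))}=\mu_v$. This proves \eqref{eq:claim}.

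Finally, let $v$ be a root and set $z=t_r$. Then $D_{P(v)}(t_r)=C_r^{-1}R_P$, where $R_P$ is the decreasing product of the $h_b(t_r\ominus t_b)$ over the letters of the prefix. By \eqref{eq:commute},
\[
 C_r^{-1}R_PX_PC_rZ\equiv R_PX_PZ.
\]
For a trivial tree, $R_P=X_P=1$. Treating the trees from right to left, with $Z$ the product already obtained, proves the proposition.
\end{proof}

\subsection{Duality}

\begin{prop}\label{prop:dual}
For all indexed forests $F,F'$, we have $\phi_F(\GP_{F'})=\delta_{F,F'}$.
\end{prop}

\begin{proof}
Take $k=1$ and $L(F)\cup L(F')\subseteq[n]$. By Lemma~\ref{lem:local} and Proposition~\ref{prop:extract},
\[
 \phi_F(\GP_{F'})=\sum_{(P,\pi)\in\Sel(F)}\wt(P,\pi)\chi_{F'}(\pi).
\]
Suppose that $\pi$ is a Hecke--Sylvester word of $F'$. We use the following observation.
\begin{enumerate}
\item[$(*)$] If a factor of $\pi$ starts with the letter $o$ and its set of letters is an interval $J$, then no letter of $J\setminus\{o\}$ occurs before this factor.
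\end{enumerate}
Indeed, by (F1) some element of $J$ labels an ancestor in $F'$ of all the others. All of its occurrences precede all of theirs, so this element is $o$.

We show by induction from the leaves that $P(v)=\ell_F(v)$ and that no optional letter in the block of $v$ is selected. Let $v$ have leaves $l,\ldots,r$ and canonical label $i$. If $v_L$ is internal, its subtree contributes a factor of $\pi$ with first letter $P(v_L)$ and set of letters $[l,i-1]$. The block of $v$ comes earlier, so by $(*)$ no letter strictly between $P(v_L)$ and $i$ is selected in it. The same holds trivially if $v_L$ is a leaf. Likewise, no letter strictly between $i$ and $P(v_R)$ is selected in this block. Hence every selected letter in the block equals $i$, which completes the induction. Applying $(*)$ to each whole tree shows that no letter of a prefix is selected either.

Thus $P$ is the canonical labeling, $\pi$ is the preorder Sylvester word of $F$, and $\wt(P,\pi)=1$. This pair belongs to $\Sel(F)$, and it contributes $1$ if $F'=F$ and $0$ otherwise.
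\end{proof}

\begin{lem}\label{lem:inj}
If $f\in\Lambda[\bx]$ and $\phi_F(f)=0$ for all $F$, then $f=0$.
\end{lem}

\begin{proof}
Let $\bar\phi_F:\ZZ[\bx]\to\ZZ$ be the specialization of $\phi_F$ at $\beta=0$, $\bt=\mathbf 0$. By Proposition~\ref{prop:dual}, these functionals are dual to the forest polynomials, which form a basis of $\ZZ[\bx]$ \cite{NT}.

Suppose $f\ne0$. After multiplying by a unit, write $f=\sum_MMf_M$, where $M$ runs over monomials in $\beta,\bt$ and $f_M\in\ZZ[\bx]$. Choose $M$ of least total degree with $f_M\ne0$. Since $\phi_F$ maps $\ZZ[\bx]$ into $\ZZ[\beta,\bt]$, the coefficient of $M$ in $\phi_F(f)$ is $\bar\phi_F(f_M)$. This is nonzero for some $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
Linear independence follows from Proposition~\ref{prop:dual}. If $F$ has a labeling $P$, then $\rho_F(v)\le\val(P(v))\le n$ for every internal node $v$. The nodes with a given flag form a chain of left children and so have distinct labels. Hence the code of $F$ is supported on $[n]$ and has entries at most $|\Al|$, which leaves finitely many forests. By Propositions~\ref{prop:extract} and~\ref{prop:dual}, every extractor takes the same value on the two sides of the asserted identity. Now apply Lemma~\ref{lem:inj}.
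\end{proof}

\section{Combinatorial interpretations of expansion coefficients}\label{sec:coeff}

In examples, $\opt{b}_\alpha$ denotes an optional letter $b$ of weight $\alpha$.

\subsection{From double Grothendieck to double grove polynomials}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Theorem~\ref{thm:master} to $\chi_w$ and use Lemma~\ref{lem:groth}. This gives the formula and shows that each $G_w$ lies in the span of the $\GP_F$. Since the $G_w$ span $\Lambda[\bx]$, the linearly independent family $(\GP_F)$ is a basis.
\end{proof}

\begin{exam}
Take $n=4$, and let $F$ have code $(2,0,2)$. Its root has canonical label $2$, the children of the root have canonical labels $1$ and $4$, and the node $4$ has left child $3$. In any labeling, the three lower nodes receive their canonical labels and the root receives $2$ or $3$. All $\mu_v$ equal $1$, and the two words are
\[
 \opt{4}_{\alpha_{45}}\opt{3}_{\alpha_{35}}\,2\,\opt{3}_{\alpha_{23}}\,1\,4\,3
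 \qquad\text{and}\qquad
 \opt{4}_{\alpha_{45}}\,3\,1\,4\,3.
\]
The selections with Demazure product $w=31542$ are $(2,3,1,4,3)$ and $(4,2,3,1,4,3)$. Hence $[\GP_F]G_w=\alpha_{23}(1+\beta\alpha_{45})$, and $[\PP_F]\mathfrak S_w=t_3-t_2$.
\end{exam}

At $\bt=\mathbf 0$, every optional letter has weight zero and every $\mu_v$ is $1$. The coefficient in Theorem~\ref{thm:A} is then $\beta^{|F|-\ell(w)}$ times the number of labelings of $F$ whose preorder reading has Demazure product $w$. Read backwards, these are the endpoint-decreasing Hecke words counted in \cite[Theorem~1.2]{Lee}.

\begin{remark}
The proof of Theorem~\ref{thm:master} applies verbatim with $\beta=0$. The indicator function of a single commutation class of reduced words is then local. Thus the vine subwords spelling the words of any one commutation class already sum to a Graham-positive combination of double forest polynomials. In particular, the negative terms observed at the end of \cite[Section~6.1]{Lee} always cancel within commutation classes.
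\end{remark}

\subsection{Products of double grove polynomials}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemmas~\ref{lem:color} and~\ref{lem:local}, the function $\chi(a)=\chi_{F_1}(a^{(1)})\chi_{F_2}(a^{(2)})$ is local, and $\chi(V)=\GP_{F_1}\GP_{F_2}$. Apply Theorem~\ref{thm:master}.
\end{proof}

With one color for each factor, the same proof expands any finite product of double Grothendieck and double grove polynomials in the double grove basis.

\begin{exam}
Let $F_1=F_2$ have code $(0,1)$. Only the two letters $2<2'$ of value $2$ can be selected, and both must occur. For the code $(1,1)$, the only contributing word is $\opt{2'}_{\alpha_{23}}\,2\,2'$, which gives $1+\beta\alpha_{23}=\tau_3/\tau_2$. Treating the other codes in the same way, we find
\[
 \GP_{(0,1)}^{\,2}=\alpha_{23}\GP_{(0,1)}
 +\frac{\tau_3}{\tau_2}\bigl(\GP_{(0,2)}+\GP_{(1,1)}+\beta\GP_{(2,1)}\bigr)
 +\frac{\tau_4}{\tau_2}\bigl(\beta\GP_{(1,2)}+\beta^2\GP_{(2,2)}\bigr).
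\]
\end{exam}

\subsection{Double fundamental polynomials}

In this subsection $\beta=0$. Let $\Pad_n$ be the set of codes of length $n$ consisting of zeros followed by positive entries. The \emph{double fundamental polynomials} $\mathfrak F_c=\PP_c$, $c\in\Pad_n$, are a $\ZZ[\bt]$-basis of a ring that contains the double Schur polynomials in $x_1,\ldots,x_n$ \cite[Theorem~4.12]{BGNSTa}.

For $c\ne0$, the internal nodes of the forest with code $c$ form a chain. Reading their canonical labels upwards gives a word $a(c)$ that starts with $n$. Each later letter is one more than the largest, or one less than the smallest, earlier letter. The lengths of the increasing runs of $a(c)$ are the positive entries of $c$ in reverse order.

We describe deletions following \cite{Lee}. Let $s=(s_1,\ldots,s_m)$ be a word with distinct adjacent letters, and set $s_{m+1}=+\infty$. Let $\mathcal D(s)$ consist of the sets $D\subseteq\{2,\ldots,m\}$ such that each $r\in D$ satisfies $s_{r-1}<s_r<s_{r+1}$ or $s_{r-1}>s_r>s_{r+1}$, and deleting the positions in $D$ leaves at most $n$ increasing runs. Let $c_D\in\Pad_n$ list the lengths of these runs in reverse order. For $r\in D$, let $s'$ be the word of undeleted letters before position $r$. Let $\wt_s(D)$ be the product over $r\in D$ of
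\[
 t_{n+\asc(s')+1}-t_{s_r}\quad\text{if }s_{r-1}<s_r,\qquad\qquad
 t_{s_r}-t_{n-\des(s')-1}\quad\text{if }s_{r-1}>s_r,
\]
where $\asc$ and $\des$ count ascents and descents.

\begin{cor}\label{cor:shuffle}
For nonzero $c,d\in\Pad_n$,
\[
 \mathfrak F_c\,\mathfrak F_d=\sum_s\sum_{D\in\mathcal D(s)}\wt_s(D)\,\mathfrak F_{c_D},
\]
where $s$ runs over the shuffles of $a(c)$, in color $1$, with $a(d)$, in color $2$. Every nonzero $\wt_s(D)$ is a product of positive roots.
\end{cor}

\begin{proof}
Only forests $F$ with code in $\Pad_n$ occur in the product. For such a forest, take a pair $(P,\pi)$ contributing to Theorem~\ref{thm:B}. Let $s$ be $\pi$ read backwards, and let $D$ record its optional letters. Then $s$ is a shuffle of the stated kind. The required letters ascend on passing from a left child to its parent, and descend on passing from a right child. The parent has canonical label $n+\asc(s')+1$ or $n-\des(s')-1$, respectively, where $s'$ lists the required letters read before it. The optional letters interpolate monotonically between consecutive required letters, and increase after the last one. Hence $D\in\mathcal D(s)$, the code of $F$ is $c_D$, and $\wt(P,\pi)=\wt_s(D)$.

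Conversely, let $D\in\mathcal D(s)$ have nonzero weight. We must check the bounds on values imposed by the leaves and by the definition of the blocks and the prefix. They follow from this claim: if $s'$ lists the undeleted letters among $s_1,\ldots,s_r$, then the values of $s_1,\ldots,s_r$ lie in $I=[n-\des(s'),\,n+\asc(s')]$.

The claim holds for $r=1$. The value of $s_{r+1}$ differs by at most one from that of an earlier letter. Suppose $s_{r+1}>s_r$. Then $s_{r+1}$ exceeds the last letter of $s'$, and its value lies in $[\min I,\max I+1]$. If it is kept, $\max I$ increases by one. If it is deleted, its weight is nonzero, so its value is at most $\max I$. The case $s_{r+1}<s_r$ is symmetric.
\end{proof}

The same argument applies to Corollary~\ref{cor:A} for a Grassmannian permutation $w$ with descent at $n$. A reduced word of $w^{-1}$ starts with $n$, and each later letter differs by one from an earlier letter. Letting $s$ run over $\Red(w^{-1})$ therefore expands the double Schur polynomial, and the result is \cite[Theorem~1.1]{Lee}.

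\section{A subword model for translates}\label{sec:translates}

Fix $\sigma\in S_{n+1}$ and a noncrossing alternating forest $N$ on $[n+1]$. Any two arcs of $N$ are either nested or span disjoint intervals. List the arcs as $\gamma_1,\ldots,\gamma_d$ in order of weakly increasing length.

\subsection{Labelings and words}

For $\gamma=(i,j)\in N$, let $\gamma_L$ be the longest arc $(i,c)$ with $c<j$, and let $\gamma_R$ be the longest arc $(c',j)$ with $c'>i$, when these exist. Given $P:N\to[n]$, put $p(\gamma)=P(\gamma_L)+1$ and $q(\gamma)=P(\gamma_R)$. If the arc in question does not exist, put $p(\gamma)=i$ or $q(\gamma)=j$, respectively. We call $P$ a \emph{labeling} of $N$ if
\[
 p(\gamma)\le P(\gamma)<q(\gamma)\qquad\text{for every }\gamma\in N.
\]
The arc $\gamma$ is a \emph{right arc} if a longer arc also ends at $j$, and a \emph{left arc} otherwise. A left arc has \emph{carried value} $\sigma(i)$ and \emph{pivot} $\sigma(j)$. For a right arc the two roles are exchanged.

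For distinct integers placed in consecutive positions, fix a shortest sequence of adjacent transpositions that produces them from their increasing arrangement. Their \emph{sorting word} has one optional letter for each transposition, in order. The letter is $b$, with weight $\alpha_{ff'}$, if the entries $f<f'$ in positions $b,b+1$ are exchanged.

A labeling $P$ determines permutations $\sigma_0=\sigma,\sigma_1,\ldots,\sigma_d$. For $\gamma=\gamma_r$, write $p=p(\gamma)$, $q=q(\gamma)$, and $m=P(\gamma)$. Lemma~\ref{lem:positions} shows that the carried value and the pivot occupy positions $p$ and $q$ of $\sigma_{r-1}$, in some order. Let $a_p<\cdots<a_{q-1}$ be the entries of $\sigma_{r-1}$ in positions $p,\ldots,q$ other than the carried value, and let $a_e$ be the pivot. To obtain $\sigma_r$, put the carried value in position $m+1$ for a left arc and in position $m$ for a right arc. Fill the other positions of $[p,q]$ with $a_p,\ldots,a_{q-1}$ in this order. The \emph{block} of $\gamma$ consists of
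\begin{enumerate}
\item the required letter $m$;
\item the optional letters $b$ with $p\le b<\min(m,e)$, in decreasing order, of weights $t_{a_e}\ominus t_{a_b}$;
\item the optional letters $b$ with $\max(m,e)<b<q$, in increasing order, of weights $t_{a_b}\ominus t_{a_e}$;
\item the sorting word of the entries of $\sigma_{r-1}$ in positions $p+1,\ldots,q-1$.
\end{enumerate}
Put $\mu_\gamma=\tau_{a_e}/\tau_{a_{\min(m,e)}}$ for a left arc and $\mu_\gamma=\tau_{a_{\max(m,e)}}/\tau_{a_e}$ for a right arc. The \emph{word of $P$} is the sorting word of $\sigma_d$, followed by the blocks of $\gamma_d,\ldots,\gamma_1$. Define $\Sel(N,\sigma)$ and $\wt(P,\pi)$ as in Section~\ref{sec:desc}, with the $\mu_\gamma$ in place of the $\mu_v$. All these weights lie in $\Lambda_+$.

\begin{exam}
Let $N=\{(1,2),(1,4)\}$ and $\sigma=2431$. Then $P(1,2)=1$ and $\sigma_1=4231$. The arc $(1,4)$ has label $2$ or $3$, giving $\sigma_2=4123$ or $4132$. The two words are
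\[
 \opt3_{\alpha_{34}}\opt2_{\alpha_{24}}\opt1_{\alpha_{14}}\,2\,\opt3_{\alpha_{13}}\,1
 \qquad\text{and}\qquad
 \opt3_{\alpha_{34}}\opt2_{\alpha_{24}}\opt1_{\alpha_{14}}\opt3_{\alpha_{23}}\,3\,1.
\]
Each has one selection that is a reduced word of $w=3142$. At $\beta=0$ they give
\[
 (\hat\partial_N\mathfrak S_w)(\bt_\sigma;\bt)=(t_3-t_1)+(t_4-t_2).
\]
\end{exam}

\begin{lem}\label{lem:positions}
Let $\gamma_r=(i,j)$. Then $i\le p<q\le j$. The entries of $\sigma_{r-1}$ in positions $i,\ldots,j$ are a rearrangement of $\sigma(i),\ldots,\sigma(j)$, with $\sigma(i)$ in position $p$ and $\sigma(j)$ in position $q$. Neither $t_{\sigma(i)}$ nor $t_{\sigma(j)}$ occurs in the weights or scalars of the earlier arcs.
\end{lem}

\begin{proof}
We use induction on $r$. An earlier arc $(i',j')$ permutes only positions in $[i',j']$. Its weights and scalar involve only the values $\sigma(i'),\ldots,\sigma(j')$ other than its carried value. Its interval is either contained in $[i,j]$ or disjoint from it, which gives the rearrangement statement.

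The earlier arcs whose intervals contain $i$ are the arcs $(i,c)$ with $c<j$. They are left arcs, since a longer arc ending at $c$ would be incompatible with $(i,j)$. Hence they carry $\sigma(i)$, and $t_{\sigma(i)}$ occurs in no earlier weight or scalar. If there is no such arc, $\sigma(i)$ is still in position $i$. Otherwise the last of them, $\gamma_L=(i,c)$, places $\sigma(i)$ in position $p\in[i,c]$, and the arcs between $\gamma_L$ and $\gamma_r$ in the list are disjoint from $[i,c]$.

Similarly, the earlier arcs whose intervals contain $j$ are right arcs carrying $\sigma(j)$, and they leave it in position $q$. Finally, $p<q$ because the intervals of $\gamma_L$ and $\gamma_R$ are disjoint, where a missing arc is read as the single point $i$ or $j$.
\end{proof}

\subsection{The subword formula}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We work in $\mathcal H_n$. Rename the variables by $x_i=\xi_{\sigma(i)}$, invert each $1+\beta\xi_j$, and write
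\[
 \GG[\theta]=\GG_n(\xi_{\theta(1)},\ldots,\xi_{\theta(n+1)};\bt)\qquad(\theta\in S_{n+1}).
\]
We encode a weighted word as a product, with $u_b$ for a required letter and $h_b(\alpha)$ for an optional letter of weight $\alpha$. In all weights and scalars we replace each $t_j$ by $\xi_j$. By \eqref{eq:right}, exchanging positions $b,b+1$ of $\theta$ multiplies $\GG[\theta]$ on the right by $h_b(\xi_{\theta(b+1)}\ominus\xi_{\theta(b)})$. In particular, rearranging an increasing segment of $\theta$ multiplies $\GG[\theta]$ by the sorting word of the new segment.

Let $Y_r$ be $\mu_{\gamma_r}$ times the block of $\gamma_r$. We prove by induction on $r$ that
\begin{equation}\label{eq:induct}
 \hat\partial_{\gamma_r}\cdots\hat\partial_{\gamma_1}\GG[\sigma]=\sum_P\GG[\sigma_r]\,Y_r\cdots Y_1,
\end{equation}
where $P$ runs over the labelings of $\gamma_1,\ldots,\gamma_r$. The case $r=0$ is trivial. By Lemma~\ref{lem:positions}, the operator $\hat\partial_{\gamma_r}$ treats $Y_{r-1}\cdots Y_1$ as a constant. It therefore suffices to compute $\hat\partial_{\gamma_r}\GG[\sigma_{r-1}]$.

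Let $z$ be the variable of the carried value, and let $y=\xi_{a_e}$ be that of the pivot. Let $\theta$ agree with $\sigma_{r-1}$ outside $[p,q]$ and have $a_p,\ldots,a_{q-1}$, followed by the carried value, in these positions. Form $B,E,U$ as in Lemma~\ref{lem:exchange}, with $\Bl=\{p,\ldots,q-1\}$, $i=e$, and $\xi_{a_b}$ in place of $t_b$. Let $R$ be the sorting word in item (4) of the block.

Starting from $\theta$, move $z$ to position $p$, move $y$ to position $q$, and then restore the order of the entries between them. This produces $\GG[\theta]B(z)UR$. If instead we move $y$ to position $p$ and then restore the order of the entries between $y$ and $z$, we obtain $\GG[\theta]ER$. For a left arc, the first arrangement is $\sigma_{r-1}$, and $(x_i,x_j)=(z,y)$ for $\gamma_r=(i,j)$. For a right arc, the second arrangement is $\sigma_{r-1}$, and $(x_i,x_j)=(y,z)$. Put $\varepsilon=1+\beta y$ for a left arc and $\varepsilon=1+\beta z$ for a right arc. The congruence in Lemma~\ref{lem:exchange} is an equality in $\mathcal H_n$, so in both cases
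\[
 \hat\partial_{\gamma_r}\GG[\sigma_{r-1}]
 =\varepsilon\,\GG[\theta]\,\frac{B(z)U-E}{z-y}\,R
 =\sum_{m=p}^{q-1}\frac{\varepsilon}{1+\beta\xi_{a_{\min(m,e)}}}\,\GG[\theta]B_m(z)\,u_mE_mU_mR.
\]

Multiplication by $B_m(z)$ moves $z$ to position $m+1$. For a left arc, the summand is therefore $\GG[\sigma_r]Y_r$. For a right arc, \eqref{eq:h} gives
\[
 (1+\beta z)u_m=(1+\beta\xi_{a_m})\,h_m(z\ominus\xi_{a_m})\,u_m.
\]
The additional factor $h_m$ moves $z$ to position $m$, and the scalar becomes $\mu_{\gamma_r}$. So the summand is again $\GG[\sigma_r]Y_r$. This proves \eqref{eq:induct}.

Now take $r=d$ and set $\xi_j=t_j$ for all $j$. Since $\GG_n(\bt;\bt)=1$, the factor $\GG[\sigma_d]$ becomes the sorting word of $\sigma_d$. Extracting the coefficient of $u_w$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJS} H.~H. Andersen, J.~C. Jantzen, and W.~Soergel, \emph{Representations of quantum groups at a $p$th root of unity and of semisimple groups in characteristic $p$: independence of $p$}, Ast\'erisque \textbf{220} (1994).

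\bibitem{AGM} D.~Anderson, S.~Griffeth, and E.~Miller, \emph{Positivity and Kleiman transversality in equivariant $K$-theory of homogeneous spaces}, J. Eur. Math. Soc. \textbf{13} (2011), 57--84.

\bibitem{BLW} H.~Bai, S.~X. Li, and D.~G.~L. Wang, \emph{Monk and Pieri rules for forest polynomials}, arXiv:2611.11321.

\bibitem{BGNSTa} N.~Bergeron, L.~Gagnon, P.~Nadeau, H.~Spink, and V.~Tewari, \emph{Equivariant quasisymmetry and noncrossing partitions}, arXiv:2504.15234.

\bibitem{BGNSTb} N.~Bergeron, L.~Gagnon, P.~Nadeau, H.~Spink, and V.~Tewari, \emph{The quasisymmetric flag variety: a toric complex on noncrossing partitions}, arXiv:2508.12171.

\bibitem{Billey} S.~Billey, \emph{Kostant polynomials and the cohomology ring for $G/B$}, Duke Math. J. \textbf{96} (1999), 205--224.

\bibitem{FK} S.~Fomin and A.~N. Kirillov, \emph{Grothendieck polynomials and the Yang--Baxter equation}, Proceedings of the 6th International Conference on Formal Power Series and Algebraic Combinatorics, DIMACS, 1994, 183--190.

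\bibitem{Graham} W.~Graham, \emph{Positivity in equivariant Schubert calculus}, Duke Math. J. \textbf{109} (2001), 599--614.

\bibitem{Lee} H.~Lee, \emph{A lattice path model for Schubert and forest polynomials: positivity and combinatorial interpretations}, arXiv:2610.39077.

\bibitem{NST} P.~Nadeau, H.~Spink, and V.~Tewari, \emph{Grove polynomials and $K$-theoretic quasisymmetry}, arXiv:2605.22750.

\bibitem{NT} P.~Nadeau and V.~Tewari, \emph{Forest polynomials and the class of the permutahedral variety}, Adv. Math. \textbf{453} (2024), 109834.

\bibitem{Samuel} M.~J. Samuel, \emph{A Littlewood--Richardson rule for forest polynomials}, arXiv:2606.23876.

\bibitem{ST} H.~Spink and V.~Tewari, \emph{Long range divided differences, clusters, and Graham-positivity}, arXiv:2609.10735.

\bibitem{Willems} M.~Willems, \emph{$K$-th\'eorie \'equivariante des tours de Bott. Application \`a la structure multiplicative de la $K$-th\'eorie \'equivariante des vari\'et\'es de drapeaux}, Duke Math. J. \textbf{132} (2006), 271--309.

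\end{thebibliography}

\end{document}
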